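\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}

\def\Mat{{\rm Mat}}
\def\SL{{\rm SL}}
\def\tr{{\rm tr}}
\def\eps{\varepsilon}
\def\eop{\mbox{\ }\hfill\rule{2mm}{2mm}\medskip}

\title{\bf On the K-property and the entropy of quantized Arnold cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an automorphism of an
abelian group to induce an entropic K-system on a twisted group algebra. It
replaces the sufficient condition of S.~Neshveyev \cite{Nes}. We also compute
the Connes--Narnhofer--Thirring entropy of a quantized Arnold cat map for every
value of the deformation parameter $\theta$. If $\lambda$ is the expanding
eigenvalue, the entropy equals $\log|\lambda|$ for rational $\theta$,
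$\frac12\log|\lambda|$ for irrational $\theta\in\Q(\lambda)$, and zero for all
other $\theta$.
\end{abstract}

\bigskip

\section{Introduction}
Entropic K-systems were defined by Narnhofer and Thirring \cite{NT} in terms of
the dynamical entropy of \cite{CNT}. Narnhofer \cite{Nar} stated that quantized
Arnold cat maps are such systems for a countable set of parameters $\theta$.
Neshveyev \cite{Nes} proved this, and showed more generally that an aperiodic
automorphism $T$ of an abelian group with an invariant bicharacter $\omega$
gives a K-system if $\sum_n|1-\omega(g,T^nh)|<\infty$ for all $g,h$. In the
opposite direction, entropic K-systems of type II$_1$ are strongly
asymptotically abelian by a theorem of Benatti and Narnhofer \cite{BN}. A
connection between asymptotic abelianness and positivity of the entropy of cat
maps was put forward in \cite{Nar2}, and for almost every $\theta$ the entropy
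is known to be zero and the trace to be the only invariant state \cite{NT2},
\cite[Section 11.5]{NS}. For the whole group $\SL_2(\Z)$ the invariant state is
unique for all irrational $\theta$ \cite{BMP}. The topological entropy, which
dominates the dynamical one, is at most the classical value \cite{V} and at
least half of it \cite{KL}. To our knowledge, the condition of \cite{Nes} has
not been weakened, and the dynamical entropy has not been computed for any
irrational $\theta$ for which it is positive.

We close the gap between the sufficient and the necessary conditions: the
K-property is governed by the Fourier--Stieltjes norm of the commutation
factors. In particular, square summability is enough, no larger exponent is,
and asymptotic abelianness together with aperiodicity does not imply the
K-property. We then compute the entropy of the cat maps for all $\theta$. The
null set left open in \cite{NT2}, on which the entropy is positive, turns out
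to be a quadratic field.

The proof of sufficiency follows the scheme of \cite{Nes}, including the use of
Voiculescu's maps \cite{V} and a combinatorial lemma. We add to it a correction
of commutation relations by Weyl operators. This device was used to compare
non-commutative tori in \cite{GS,GPSS}. In the proof that the entropy vanishes
we use weak limits of characters, an idea taken from the theory of idempotent
measures, see \cite{AI}.

\bigskip

\section{A criterion for the K-property}
Fix a bicharacter $\omega$ on a discrete abelian group $G$ and an automorphism
$T$ of $G$ preserving $\omega$. The algebra $C^*(G,\omega)$ is the universal
C$^*$-algebra of unitaries $u_g$ with $u_gu_h=\omega(g,h)u_{g+h}$. Thus
$$
u_gu_h=\beta(g,h)u_hu_g,\quad\mbox{where}\quad
\beta(g,h)=\omega(g,h)\bar\omega(h,g).
$$
Finite linear combinations of the $u_g$ will be called polynomials. Let $\tau$
be the trace vanishing on $u_g$ for $g\ne0$, $M=\pi_\tau(C^*(G,\omega))''$,
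$\|a\|_2=\tau(a^*a)^{1/2}$, and let $\alpha=\alpha_T$ be the automorphism
$u_g\mapsto u_{Tg}$. We call $T$ aperiodic if it has no non-zero periodic
points.

Quantized cat maps correspond to $G=\Z^2$,
$\omega(g,h)=e^{i\pi\theta\sigma(g,h)}$ with $\theta\in\R$ and
$\sigma(g,h)=g_1h_2-g_2h_1$, and a matrix $T=(t_{ij})\in\SL_2(\Z)$ having an
eigenvalue $\lambda$ with $|\lambda|>1$. In this case the C$^*$-algebra is
denoted by $A_\theta$, and we put
$$
\Lambda_T=\Z+\Z\,\frac{\lambda-t_{11}}{f},\qquad
f=\gcd(t_{12},t_{21},t_{11}-t_{22}).
$$

\medskip\noindent
{\bf Theorem 1.} {\it The quantized cat map
$(\pi_\tau(A_\theta)'',\tau,\alpha_T)$ is an entropic K-system if and only if
$\theta\in\Lambda_T$.}

\medskip
The parameters treated in \cite{Nar,Nes} form, modulo $\Z$, a subgroup of
index $2f|{\rm Tr}\,T|$ in $\Lambda_T$.

To state the general result, let $B(\Z)$ be the space of sequences
$\hat\mu(l)=\int z^l\,d\mu(z)$, where $\mu$ is a complex measure on $\T$. It is
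a unital Banach algebra under pointwise multiplication, with the norm
$\|\hat\mu\|_B=\|\mu\|$. We set $\|F\|_B=\infty$ for $F\notin B(\Z)$. This norm
is invariant under complex conjugation, is lower semicontinuous under pointwise
limits, and satisfies $\|F\|_{l^\infty}\le\|F\|_B\le\|F\|_{l^2}$. For
$g,h\in G$ and $n\in\N$ define
$$
d^n_{g,h}(l)=\beta(g,T^{nl}h)-1\quad(l\ne0),\qquad d^n_{g,h}(0)=0.
$$

\medskip\noindent
{\bf Theorem 2.} {\it The system $(M,\tau,\alpha_T)$ is an entropic K-system
if and only if $T$ is aperiodic and
\begin{equation}\label{crit}
\lim_{n\to\infty}\|d^n_{g,h}\|_B=0\quad\mbox{for all }g,h\in G.
\end{equation}}

By the inequalities between the three norms, (\ref{crit}) implies
$\beta(g,T^nh)\to1$, and it follows from
\begin{equation}\label{square}
\sum_{n\in\Z}|1-\beta(g,T^nh)|^2<\infty\quad\mbox{for all }g,h\in G.
\end{equation}
Since $\beta(g,T^nh)=\omega(g,T^nh)\bar\omega(h,T^{-n}g)$, the hypothesis of
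\cite[Theorem 2]{Nes} implies (\ref{square}).

Theorem 1 follows from Theorem 2 by a classical argument of Pisot. The integral
matrices commuting with $T$ are the elements of $\Z+\Z(T-t_{11})/f$, so
$\Lambda_T$ is the set of their eigenvalues on the expanding line of $T$. If
$\theta$ is such an eigenvalue of $Q$, then $(\theta-Q)T^n=O(|\lambda|^{-n})$
as $n\to+\infty$. As $\beta(g,h)=e^{2\pi i\theta\sigma(g,h)}$ and
$\beta(g,T^{-n}h)=\bar\beta(h,T^ng)$, we get
\begin{equation}\label{exp}
|1-\beta(g,T^nh)|\le C_{g,h}|\lambda|^{-|n|},
\end{equation}
so (\ref{square}) holds. Conversely, if $\beta(g,T^nh)\to1$ for all $g,h$, then
$\theta T^n=Q_n+o(1)$ with integral matrices $Q_n$. The integral matrices
$Q_{n+1}-Q_nT$ and $Q_{n+1}-TQ_n$ tend to zero, so they vanish for large $n$.
Hence $Q_n=QT^n$ for large $n$, where $Q$ is integral and commutes with $T$.
Then $(\theta-Q)T^n\to0$, so $Q$ acts as $\theta$ on the expanding line. We
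have shown that, for any real $\theta$,
\begin{equation}\label{pisot}
\theta T^n\to0\ \mbox{ modulo integral matrices}\quad\Longrightarrow\quad
\theta\in\Lambda_T,
\end{equation}
and Theorem 1 follows.

\medskip
Before proving Theorem 2 we recall the definitions from \cite{CNT,NT}. A
channel is a unital completely positive (u.c.p.) map $\gamma\colon A\to M$ on a
finite-dimensional C$^*$-algebra. Finite-dimensional subalgebras are identified
with their inclusion maps. A partition is a finite family $b=\{b_i\}$ of
positive elements of $M$ with sum $1$. Put $\eta(x)=-x\log x$,
$\phi_i=\tau(b_i\,\cdot)/\tau(b_i)$ for $b_i\ne0$, and
$$
H(b)=\sum_i\eta(\tau(b_i)),\qquad
I(\gamma,b)=\sum_i\tau(b_i)\bigl(S(\tau\circ\gamma)-S(\phi_i\circ\gamma)\bigr),
$$
where $S$ is the von Neumann entropy. Then
\begin{equation}\label{def}
H_\tau(\gamma_1,\ldots,\gamma_k)=\sup_b\Bigl\{H(b)-\sum_{l=1}^kH(b^{(l)})
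+\sum_{l=1}^kI(\gamma_l,b^{(l)})\Bigr\}.
\end{equation}
Here $b=\{b_{i_1\ldots i_k}\}$ runs over partitions, and the marginal $b^{(l)}$
is obtained by summing over all indices except the $l$-th. Note that
$H(b)\le\sum_lH(b^{(l)})$, with equality if $\tau(b_{i_1\ldots i_k})$ is a
product distribution. One sets
$$
h_\tau(\gamma,\alpha)=\lim_{k\to\infty}\frac1k
H_\tau(\alpha\circ\gamma,\ldots,\alpha^k\circ\gamma),\qquad
h_\tau(\alpha)=\sup_\gamma h_\tau(\gamma,\alpha).
$$
The K-property means that $h_\tau(\gamma,\alpha^n)\to H_\tau(\gamma)$ for every
channel $\gamma$.

We use the following standard facts \cite{CNT,NS}. We have
$h_\tau(\gamma,\alpha^n)\le H_\tau(\gamma)$ and
$h_\tau(\gamma,\alpha^n)\le nh_\tau(\gamma,\alpha)$. For an abelian subalgebra
$N$ we have $H_\tau(N)=S(\tau|_N)$. If all $\gamma_l$ factor, by u.c.p. maps,
through one channel $\Mat_r(\C)\to M$, then
$H_\tau(\gamma_1,\ldots,\gamma_k)\le\log r$.

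The function $I(\gamma,b)$ is $\|\cdot\|_2$-continuous in $b$ when the index
set is fixed. As for the dependence on $\gamma$, fix a linear basis $\{a_s\}$
of $A$. By uniform continuity of $S$, for every $\eps>0$ there is $C_\eps$ such
that
\begin{equation}\label{contS}
|S(\psi)-S(\psi')|\le\eps+C_\eps\sum_s|\psi(a_s)-\psi'(a_s)|
\end{equation}
for all states $\psi,\psi'$ on $A$. Since
$\sum_i\tau(b_i)|\phi_i(a)|\le\|a\|_2$, it follows that for every $b$
\begin{equation}\label{contI}
|I(\gamma,b)-I(\gamma',b)|\le\eps+C_\eps\sum_s\|\gamma(a_s)-\gamma'(a_s)\|_2.
\end{equation}

For a finite set $X\subset G$, let $\Mat(X)$ be the matrix algebra with matrix
units $e_{xy}$, $x,y\in X$. Voiculescu's u.c.p. maps
$j_X\colon M\to\Mat(X)$ and $i_X\colon\Mat(X)\to M$ are
$$
j_X(a)=\sum_{x,y}\tau(u_x^*au_y)e_{xy},\qquad i_X(e_{xy})=\frac1{|X|}u_xu_y^*.
$$
The composition $i_X\circ j_X$ multiplies $u_g$ by $|X\cap(X+g)|/|X|$. So along
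a F\o lner net it converges to the identity pointwise in $\|\cdot\|_2$.

Scalar products are linear in the second variable. We denote by $W(\xi)$ the
Weyl unitaries on the symmetric Fock space ${\cal F}$ over a Hilbert space, and
by $E\colon M\otimes B({\cal F})\to M$ the slice map given by the vacuum state.
Thus
$$
W(\xi)W(\xi')=e^{-\frac i2{\rm Im}\langle\xi,\xi'\rangle}W(\xi+\xi'),\qquad
E(a\otimes W(\xi))=e^{-\|\xi\|^2/4}a.
$$

We begin the proof of Theorem 2 with sufficiency.

\medskip\noindent
{\bf Lemma 1.} {\it Let $X\subset G$ be finite, $n\in\N$, and suppose that
$\delta=\max_{x,y\in X}\|d^n_{x,y}\|_B\le1/2$. Then there are vectors
$\xi_{l,x}$ ($l\in\Z$, $x\in X$) in a Hilbert space such that
$\|\xi_{l,x}\|^2\le2|X|^2\delta$ and the unitaries
$$
v_{l,x}=u_{T^{nl}x}\otimes W(\xi_{l,x})
$$
satisfy $v_{l,x}v_{m,y}=v_{m,y}v_{l,x}$ whenever $l\ne m$.}

\medskip\noindent{\it Proof.}
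Define $f_{xy}=\log(1+d^n_{x,y})\in B(\Z)$ by the power series, and write
$f_{xy}=\hat\mu_{xy}$. Then $\|\mu_{xy}\|\le2\delta$ and
$$
f_{yx}(-l)=\overline{f_{xy}(l)}=-f_{xy}(l).
$$
Hence $\mu_{yx}=\bar\mu_{xy}$, and the reflection $z\mapsto\bar z$ takes
$\mu_{yx}$ to $-\mu_{xy}$. The measure $\rho=\sum_{x,y}|\mu_{xy}|$ is therefore
reflection invariant, so $\hat\rho$ is real. Almost everywhere the matrix
$(d\mu_{xy}/d\rho)_{x,y}$ is Hermitian and the absolute values of its entries
add up to $1$. So adding the identity matrix makes it positive. It follows that
the kernel $\delta_{xy}\hat\rho(m-l)+f_{xy}(m-l)$ on $\Z\times X$ is positive
definite. Write it as $\langle\xi_{l,x},\xi_{m,y}\rangle$. Then
$\|\xi_{l,x}\|^2=\|\rho\|\le2|X|^2\delta$, and for $l\ne m$
$$
e^{-i\,{\rm Im}\langle\xi_{l,x},\xi_{m,y}\rangle}=e^{-f_{xy}(m-l)}
=\bar\beta(T^{nl}x,T^{nm}y).
$$
Thus the commutation factors in the two tensor components cancel.
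\eop

Suppose $T$ is aperiodic and (\ref{crit}) holds. Let $\gamma$ be a channel and
$\eps>0$. Applying $j_X$, for a suitable F\o lner set $X$, to an almost optimal
partition, we get positive elements $a_i\in\Mat(X)$ with sum $1$ such that
$$
I(\gamma,\{i_X(a_i)\})>H_\tau(\gamma)-\eps.
$$
For large $n$ take $v_{l,x}$ from Lemma 1. The formula
$\Phi_l(e_{xy})=|X|^{-1}v_{l,x}v_{l,y}^*$ defines u.c.p. maps on $\Mat(X)$
whose ranges commute with each other. Hence
$$
b_{i_1\ldots i_k}=E\bigl(\Phi_1(a_{i_1})\cdots\Phi_k(a_{i_k})\bigr)
$$
is a partition.

We now use the Lemma of \cite{Nes}, whose proof is completed at the end of
\cite{KL}. It says that if $T$ is aperiodic and $Y\ni0$ is a finite subset of
$G$, then there is $n_0$ such that for all $n\ge n_0$ and all $k$ the equation
$\sum_{l=1}^kT^{nl}y_l=0$ has only the zero solution in $Y^k$. Take $Y=X-X$.
For $n\ge n_0$ the number
$\tau E(\Phi_1(e_{x_1y_1})\cdots\Phi_k(e_{x_ky_k}))$ is then zero unless
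$x_l=y_l$ for all $l$, in which case it is $|X|^{-k}$. So
$\tau(b_{i_1\ldots i_k})$ is a product distribution. The marginals are
$b^{(l)}_i=E\Phi_l(a_i)$, and (\ref{def}) gives
$$
h_\tau(\gamma,\alpha^n)\ge\inf_l
I\bigl(\gamma,\{\alpha^{-nl}E\Phi_l(a_i)\}\bigr).
$$
Now $\alpha^{-nl}E\Phi_l(e_{xy})$ equals $i_X(e_{xy})$ times the vacuum
expectation of $W(\xi_{l,x})W(\xi_{l,y})^*$. By (\ref{crit}) and Lemma 1 this
factor tends to $1$ as $n\to\infty$, uniformly in $l$. Hence
$\liminf_nh_\tau(\gamma,\alpha^n)\ge H_\tau(\gamma)-\eps$, which proves
sufficiency.

\medskip
For necessity we use the K-property only for abelian subalgebras. It allows us
to replace their translates by commuting copies. We write
$\|x\|_\psi=\psi(x^*x)^{1/2}$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $N\subset M$ be a finite-dimensional abelian subalgebra
with $h_\tau(N,\alpha^n)>H_\tau(N)-\eps^2$. For every large $k$ there are a
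finite set $\Omega$, a state $\psi$ on $M\otimes C(\Omega)$ with
$\psi|_M=\tau$, and unital $*$-homomorphisms $\kappa_l\colon N\to C(\Omega)$
such that
$$
\frac1k\sum_{l=1}^k\|\alpha^{nl}(a)\otimes1-1\otimes\kappa_l(a)\|_\psi^2
\le4\eps^2\|a\|^2\quad\mbox{for all }a\in N.
$$}

\noindent{\it Proof.}
By (\ref{def}) there is a partition $b$, indexed by a set $\Omega$ of
multi-indices, such that
$$
\frac1k\sum_{l=1}^k\bigl(H_\tau(N)-I(\alpha^{nl}(N),b^{(l)})\bigr)<\eps^2.
$$
Put $\psi(a\otimes F)=\sum_{{\bf i}\in\Omega}F({\bf i})\tau(b_{\bf i}a)$. Let
$e_j$ be the minimal projections of $N$, and
$P_l(j|i)=\tau(b^{(l)}_i\alpha^{nl}(e_j))/\tau(b^{(l)}_i)$. Choose $j_l(i)$
maximizing $P_l(\cdot|i)$, and let $\kappa_l(e_j)$ be the indicator of
$\{{\bf i}:j_l(i_l)=j\}$. The $l$-th summand in the statement is at most
$$
4\|a\|^2\sum_i\tau(b^{(l)}_i)\bigl(1-\max_jP_l(j|i)\bigr).
$$
The entropy of a probability vector $P$ is at least $-\log\max P\ge1-\max P$.
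So the last sum is at most
$\sum_{i,j}\tau(b^{(l)}_i)\eta(P_l(j|i))=H_\tau(N)-I(\alpha^{nl}(N),b^{(l)})$.
\eop

We also need an elementary estimate. If $\xi_l,\xi'_l$ are vectors in a Hilbert
space which are zero unless $1\le l\le k$, then
\begin{equation}\label{corr}
\Bigl\|\,j\mapsto\frac1k\sum_l\langle\xi_l,\xi'_{l+j}\rangle\Bigr\|_B\le
\Bigl(\frac1k\sum_l\|\xi_l\|^2\Bigr)^{1/2}
\Bigl(\frac1k\sum_l\|\xi'_l\|^2\Bigr)^{1/2}.
\end{equation}
Indeed, the sequence on the left corresponds to the measure with density
$k^{-1}\langle\sum_lz^{-l}\xi_l,\sum_lz^{-l}\xi'_l\rangle$ with respect to the
Haar measure.

Suppose $(M,\tau,\alpha)$ is a K-system. If $T^mg=g\ne0$, a non-trivial
spectral projection of $u_g$ generates a two-dimensional algebra $N$ fixed by
$\alpha^m$. Then $h_\tau(N,\alpha^{mn})=0<H_\tau(N)$ for all $n$, which is
impossible. So $T$ is aperiodic. Leaving aside the trivial case $G=0$, we see
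that $G$ is infinite.

Let $\iota$ be the indicator of $\Z\setminus\{0\}$, so $\|\iota\|_B=2$. For
$a,b\in M$ we have
\begin{equation}\label{mix}
\bigl\|\,j\mapsto\iota(j)\bigl(\tau(a\alpha^{nj}(b))-\tau(a)\tau(b)\bigr)
\bigr\|_B\to0\quad\mbox{as }n\to\infty.
\end{equation}
Indeed, for polynomials the sequence is zero for large $n$ by aperiodicity, and
in general its norm is at most $2\|a\|_2\|b\|_2$ by the spectral theorem.

Fix $g_1,g_2\in G$ and $0<\eps\le1/200$. The unitaries $u_{g_1}$ and $u_{g_2}$
need not commute, so we first construct an abelian algebra that almost contains
a large piece of each of them. As $G$ is infinite, the pigeonhole principle
gives $x\ne0$ such that $\beta(g_r,x)=e^{is_r}$ with $|s_r|\le\eps^2$, $r=1,2$.
Up to a rotation, the distribution of $u_x$ is the Haar measure of a
non-trivial closed subgroup of $\T$. So the spectral projection $p(t)$ of $u_x$
for the arc $[t,t+\pi)$ has trace in $[1/3,2/3]$. We have
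$u_{g_r}p(t)u_{g_r}^*=p(t-s_r)$, and the mean of $\|p(t-s_r)-p(t)\|_2^2$ over
$t$ is $|s_r|/\pi$. Hence for some $t$ the projections $p_1=p(t)$ and
$p_2=1-p(t)$ satisfy
$$
\|[u_{g_r},p_r]\|_2\le\eps,\qquad c:=\tau(p_1)\tau(p_2)\ge2/9.
$$
In the finite algebra $p_rMp_r$ the element $y_r=p_ru_{g_r}p_r$ can be written
as $w_r|y_r|$ with $w_r$ unitary. The element $y_r$ is within $\eps$ of both
$u_{g_r}p_r$ and $p_ru_{g_r}$ in $\|\cdot\|_2$, and
$$
\|w_r-y_r\|_2^2\le\tau(p_r-|y_r|^2)=\|(1-p_r)u_{g_r}p_r\|_2^2\le\eps^2.
$$
After a small perturbation $w_r$ is a unitary of $p_rMp_r$ with finite
spectrum, and
\begin{equation}\label{w}
\|u_{g_r}w_r^*-p_r\|_2\le3\eps,\qquad\|u_{g_r}^*w_r-p_r\|_2\le3\eps.
\end{equation}
Since $p_1p_2=0$, the algebra $N$ generated by $w_1$ and $w_2$ is abelian and
finite-dimensional.

Put $K(j)=\tau(p_1\alpha^{nj}(p_2))$. Let $n$ be so large that Lemma 2 applies
to $N$ and, by (\ref{mix}), $\|\iota(K-c)\|_B\le\eps$. For large $k$ set
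$$
a_{r,l}=\alpha^{nl}(u_{g_r})\otimes\kappa_l(w_r^*)\quad(1\le l\le k),
$$
and $a_{r,l}=0$ for other $l$. These are contractions. Left multiplication by a
unitary preserves $\|\cdot\|_\psi$, so Lemma 2 and (\ref{w}) give
$$
\Bigl(\frac1k\sum_{l=1}^k\|a_{r,l}-\alpha^{nl}(p_r)\otimes1\|_\psi^2
\Bigr)^{1/2}\le5\eps,
$$
and the same inequality for $a_{r,l}^*$. Consider the sequences
$$
F_k(j)=\frac1k\sum_l\psi(a_{1,l}a_{2,l+j}),\qquad
F'_k(j)=\frac1k\sum_l\psi(a_{2,l+j}a_{1,l}).
$$
As $C(\Omega)$ is commutative, $F_k(j)=\beta(g_1,T^{nj}g_2)F'_k(j)$. We apply
(\ref{corr}) in the GNS space of $\psi$ to $F_k$ and to the complex conjugate of
$F'_k$. It shows that both $F_k$ and $F'_k$ are within $10\eps$ in
$\|\cdot\|_B$ of the real sequence $(1-|j|/k)_+K(j)$. Taking pointwise limits
along a subsequence, we obtain $F$ and $F'$ with
$$
F(j)=\beta(g_1,T^{nj}g_2)F'(j),\qquad\|F-K\|_B\le10\eps,\qquad
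\|F'-K\|_B\le10\eps.
$$
The sequence $D=c+\iota(F'-c)$ coincides with $F'$ outside $0$, and
$\|D-c\|_B\le21\eps<1/9$. So $D$ is invertible in $B(\Z)$, with
$\|D^{-1}\|_B\le9$. Since $d^n_{g_1,g_2}D=\iota(F-F')$, we conclude that
$$
\|d^n_{g_1,g_2}\|_B\le9\cdot2\cdot20\eps
$$
for all large $n$. This gives (\ref{crit}) and finishes the proof of Theorem 2.

\bigskip

\section{The entropy of quantized cat maps}
In this section $M=\pi_\tau(A_\theta)''$, and $T$ and $\lambda$ are as in
Theorem 1.

\medskip\noindent
{\bf Theorem 3.} {\it We have
$$
h_\tau(\alpha_T)=\begin{cases}
\log|\lambda|,&\theta\in\Q,\\
\frac12\log|\lambda|,&\theta\in\Q(\lambda)\setminus\Q,\\
0,&\theta\notin\Q(\lambda).
\end{cases}
$$
In the last case $\tau$ is the only $\alpha_T$-invariant state on $A_\theta$.}

\medskip
The rational case is known (cf. \cite{V,KL}) and is included for completeness.
By (\ref{contI}), applied to $\gamma'=i_X\circ j_X\circ\gamma$, in estimating
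the entropy from above it suffices to consider channels $\gamma$ whose values
are polynomials.

\medskip
We start with the upper bounds. Let $|g|$ be the Euclidean norm. Suppose that
for arbitrarily large $q\in\N$ there are u.c.p. maps
$\Phi\colon A_\theta\to\Mat_r(\C)$ and $\Psi\colon\Mat_r(\C)\to A_\theta$,
$r=r(q)$, such that
\begin{equation}\label{approx}
\|\Psi\Phi(u_g)-u_g\|\le6|g|/q\quad\mbox{for all }g\in\Z^2.
\end{equation}
Let $k$ be the largest integer with $|\lambda|^k\le q/\log q$. Since
$\|T^l\|=O(|\lambda|^{|l|})$, we have
$\|\Psi\Phi\alpha^l\gamma-\alpha^l\gamma\|\to0$ as $q\to\infty$, uniformly in
$|l|\le k$. By (\ref{def}) and (\ref{contI}),
$H_\tau(\alpha^{-k}\gamma,\ldots,\alpha^k\gamma)\le\log r+o(k)$. Dividing by
$2k+1$ we get
\begin{equation}\label{upper}
h_\tau(\alpha)\le\log|\lambda|\cdot\liminf_q\frac{\log r(q)}{2\log q}.
\end{equation}
For $X=\{0,\ldots,q-1\}^2$ the maps $j_X$ and $i_X$ satisfy (\ref{approx}) with
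$r=q^2$. This is Voiculescu's bound $h_\tau(\alpha)\le\log|\lambda|$.

For irrational $\theta$ we can achieve $r=q$. There are reduced fractions
$\theta'=p/q$ with arbitrarily large $q$ and $|\theta-\theta'|<q^{-2}$. Let
$u'_g$ be the generators of $A_{\theta'}$. Put
$\xi(g)=(2\pi|\theta-\theta'|)^{1/2}(g_1\pm ig_2)\in\C$, with the sign for
which ${\rm Im}\langle\xi(g),\xi(h)\rangle=2\pi(\theta'-\theta)\sigma(g,h)$.
The unitaries $u'_g\otimes W(\xi(g))$ satisfy the relations of $A_\theta$.
Applying the vacuum state we get, as in \cite{GS}, a u.c.p. map
$$
\Gamma\colon A_\theta\to A_{\theta'},\qquad
\Gamma(u_g)=e^{-\pi|\theta-\theta'||g|^2/2}u'_g.
$$
In the same way we get $\Gamma'\colon A_{\theta'}\to A_\theta$, and
$\|\Gamma'\Gamma(u_g)-u_g\|\le1-e^{-\pi|g|^2/q^2}\le2|g|/q$.

Let $\varrho\colon A_{\theta'}\to\Mat_q(\C)$ be the representation by the clock
and shift matrices. The normalized trace $\tr\,\varrho(u'_g)$ vanishes for
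$g\notin q\Z^2$, so $\{\varrho(u'_x)\}_{x\in X}$ is an orthonormal basis of
$L^2(\Mat_q(\C),\tr)$. Let $J\colon\Mat_q(\C)\to\Mat(X)$ be the representation
by left multiplication, written in this basis, and let
$i'_X\colon\Mat(X)\to A_{\theta'}$ be Voiculescu's map. Then
$$
i'_XJ\varrho(u'_g)=\frac1{|X|}\sum_{y\in X}
\tr\,\varrho\bigl((u'_x)^*u'_gu'_y\bigr)\,u'_x(u'_y)^*,
$$
where $x$ denotes the element of $X$ congruent to $y+g$ modulo $q$. Each
summand is a contraction, and it equals $u'_g$ if $y+g\in X$. So the right side
differs from $u'_g$ by at most $2(|g_1|+|g_2|)/q\le4|g|/q$. Thus
$\Phi=\varrho\Gamma$ and $\Psi=\Gamma'i'_XJ$ satisfy (\ref{approx}), and
(\ref{upper}) gives $h_\tau(\alpha)\le\frac12\log|\lambda|$ for every
irrational $\theta$.

\medskip
We turn to the lower bounds. If $\theta=p/q$, the unitaries $u_g$,
$g\in2q\Z^2$, generate an abelian subalgebra on which $\alpha$ is the classical
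toral automorphism. Hence $h_\tau(\alpha)\ge\log|\lambda|$.

Let $\theta\in\Q(\lambda)$. Choose $m\in\N$ with $m\theta\in\Lambda_T$, and put
$g=(m,0)$. Below $C$ denotes various constants independent of $n$, $k$ and $l$.
The estimate (\ref{exp}) for the parameter $m^2\theta$ gives
$\|d^n_{g,g}\|_B\le C|\lambda|^{-n}$. Let $n$ be large and let $R$ be the
integer part of $|\lambda|^{n/2}$. Lemma 1 with $X=\{g\}$ provides commuting
unitaries $v_l=u_{T^{nl}g}\otimes W(\xi_l)$ with $\|\xi_l\|\le C/R$. The
Fej\'er kernels
$$
f_j(e^{it})=\frac1{R^2}\Bigl|\sum_{r=0}^{R-1}e^{ir(t-t_j)}\Bigr|^2,\qquad
t_j=\frac{2\pi j}R,\quad0\le j<R,
$$
have sum $1$ and mean $1/R$. Consider the partition
$$
b_{j_1\ldots j_k}=E\bigl(f_{j_1}(v_1)\cdots f_{j_k}(v_k)\bigr).
$$
Suppose $\sum_lr_lT^{nl}g=0$ with integers $|r_l|\le R-1$. Projecting onto the
expanding line we get $\sum_lr_l\lambda^{nl}=0$. Then all $r_l$ vanish, since
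otherwise the last non-zero term would dominate the sum of the others. Hence
$\tau(b_{j_1\ldots j_k})=R^{-k}$ is a product distribution.

Since $E(v_l^r)=e^{-r^2\|\xi_l\|^2/4}\alpha^{nl}(u_g^r)$, the marginals are
$b^{(l)}_j=\alpha^{nl}(\tilde f_j(u_g))$. Here $\tilde f_j(e^{it})$ is the mean
of $f_j(e^{i(t+s)})$ over a centred Gaussian variable $s$ of variance
$\|\xi_l\|^2/2\le CR^{-2}$. Measuring distances in $\R/2\pi\Z$, we have
$$
f_j(e^{i(t+s)})\le\frac C{(1+R\,{\rm dist}(t+s,t_j))^2}
\le\frac{C(1+R|s|)^2}{(1+R\,{\rm dist}(t,t_j))^2},
$$
whence $\tilde f_j(e^{it})\le C(1+R\,{\rm dist}(t,t_j))^{-2}$. Let $N$ be
spanned by the spectral projections $e_{j'}$ of $u_g$ for the arcs
$[t_{j'},t_{j'}+2\pi/R)$. As $u_g$ is Haar distributed, $S(\tau|_N)=\log R$ and
$$
P(j'|j):=\frac{\tau(e_{j'}\tilde f_j(u_g))}{\tau(\tilde f_j(u_g))}
\le\frac C{(1+{\rm dist}(j-j',R\Z))^2}.
$$
The inequality $\eta(x)\le3x^{2/3}$ now gives $\sum_{j'}\eta(P(j'|j))\le C$.
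So $I(\alpha^{nl}(N),b^{(l)})\ge\log R-C$, and by (\ref{def})
$$
nh_\tau(\alpha)\ge h_\tau(N,\alpha^n)\ge\log R-C.
$$
Letting $n\to\infty$ we obtain $h_\tau(\alpha)\ge\frac12\log|\lambda|$.

\medskip
It remains to treat $\theta\notin\Q(\lambda)$. Put $t={\rm Tr}\,T$ and
$U_n=(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$. The $U_n$ are integers,
non-zero for $n\ne0$, and $T^n=U_nT-U_{n-1}$. Let $Z$ be the compact group of
sequences $y\colon\Z\to\T$ such that $y(n+1)y(n-1)=y(n)^t$. For $y\in Z$ we
have
\begin{equation}\label{rec}
y(m+n)=y(m+1)^{U_n}y(m)^{-U_{n-1}}.
\end{equation}
So $Z\cong\T^2$, and the shift $(sy)(n)=y(n+1)$ is a hyperbolic toral
automorphism. In particular, an element of $Z$ is periodic if and only if it
has finite order.

\medskip\noindent
{\bf Lemma 3.} {\it Let $c\in Z$. Suppose that $\hat\nu=c\hat\mu$ for complex
measures $\mu,\nu$ on $\T$ with $\mu(\{1\})\ne0$. Then there is $m\in\N$ such
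that $c(n)^m\to1$ as $n\to+\infty$.}

\medskip\noindent{\it Proof.}
Put $\delta=|\mu(\{1\})|/2$, and choose $L$ such that
$$
\int_{\T\setminus\{1\}}\Bigl|\frac1L\sum_{j=1}^Lz^j\Bigr|\,d|\mu|\le\delta.
$$
Call a subset of $\Z$ $L$-dense if it meets every block of $L$ consecutive
integers. If $\chi$ is a Borel function with $|\chi|\le1$ and $\chi(1)=1$, then
the average of $\widehat{\chi\mu}$ over any such block has modulus at least
$\delta$. Hence
\begin{equation}\label{dense}
\{n:|\widehat{\chi\mu}(n)|\ge\delta\}\quad\mbox{is $L$-dense.}
\end{equation}

Put $q=|U_1\cdots U_L|$. We claim that for sufficiently small $\eps>0$ and all
$y\in Z$
\begin{equation}\label{rigid}
|y-1|\le\eps\ \mbox{ on an $L$-dense set}\quad\Longrightarrow\quad y^q=1.
\end{equation}
Let $m<m'$ be consecutive points of the set, so $m'-m\le L$. By (\ref{rec})
with $n=m'-m$ we have $y(m+1)^q=1+O(\eps)$. By (\ref{rec}) again,
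$y^q=1+O(\eps)$ on $[m,m']$, with constants depending only on $L$ and $t$. Thus
$y(n)^q=e^{ir_n}$ with $r_n=O(\eps)$ on all of $\Z$. For small $\eps$ the
numbers $r_{n+1}+r_{n-1}-tr_n\in2\pi\Z$ vanish. So $r_n$ is a bounded linear
combination of $\lambda^n$ and $\lambda^{-n}$, that is, $r_n=0$. This proves
(\ref{rigid}), and we fix such an $\eps$.

Choose a finite measure $\rho\ge|\mu|+|\nu|$ which is quasi-invariant under the
rotations by all roots of unity, for instance a weighted sum of the rotates of
$|\mu|+|\nu|$. Let ${\cal S}$ be the weak$^*$ closure of $\{z^n:n\in\Z\}$ in
$L^\infty(\rho)$. It is compact and metrizable, and it is closed under complex
conjugation. It is also closed under multiplication, which is separately
weak$^*$ continuous. Every $\chi\in{\cal S}$ satisfies $|\chi|\le1$ and
$\chi(1)=1$. Moreover, for any root of unity $\zeta$,
\begin{equation}\label{rot}
|\chi(\zeta z)|=|\chi(z)|\quad\mbox{for $\rho$-almost all }z.
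\end{equation}
To see this, write $\chi=\lim z^{n_k}$ with $\zeta^{n_k}$ constant, and use
that the rotation is weak$^*$ continuous on $L^\infty(\rho)$.

Let ${\cal G}$ be the closure of $\{(z^n,s^nc):n\in\Z\}$ in
${\cal S}\times Z$. It projects onto ${\cal S}$, and
$$
\widehat{\chi\nu}=y\,\widehat{\chi\mu}\quad\mbox{for }(\chi,y)\in{\cal G}.
$$
If $(\chi',y')$ is another point of ${\cal G}$, then
$$
|(y-y')\widehat{\chi\mu}|=
\bigl|\widehat{\chi\nu}-\widehat{\chi'\nu}
-y'(\widehat{\chi\mu}-\widehat{\chi'\mu})\bigr|\le\|\chi-\chi'\|_{L^1(\rho)}.
$$
By (\ref{dense}) and (\ref{rigid}),
\begin{equation}\label{loc}
\|\chi-\chi'\|_{L^1(\rho)}\le\eps\delta\quad\Longrightarrow\quad y^q=(y')^q.
\end{equation}
In particular, $P(\chi)=y^q$ is a well-defined map ${\cal S}\to Z$. Its graph
is compact, so it is continuous. Clearly $P(z\chi)=sP(\chi)$ and $P(1)=c^q$.

Next we show that $P(\chi)$ is periodic whenever $\chi=\lim z^{n_k}$ with
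$n_k\to+\infty$. On the set $D=\{|\chi|=1\}$ weak convergence of the unimodular
functions $z^{n_k}$ implies convergence in $L^2(D,\rho)$. Hence
$\int_D|z^m-1|\,d\rho<\eps\delta$ for some $m=n_k-n_{k'}\ne0$. By dominated
convergence, for large $j$ the element $\chi'=|\chi|^{2j}\chi$ of ${\cal S}$
satisfies $\|z^m\chi'-\chi'\|_{L^1(\rho)}<\eps\delta$. So $P(\chi')$ is
periodic by (\ref{loc}). Take $y,y'$ with $(\chi,y),(\chi',y')\in{\cal G}$.
Then $y'$ has finite order, so it is periodic. Thus $y'=\hat\kappa$ for a
measure $\kappa$ supported on finitely many roots of unity, and
$\chi'\nu=\kappa*(\chi'\mu)$. In view of (\ref{rot}) this can be written as
$$
|\chi|^{2j}\bigl(\chi\nu-\kappa*(\chi\mu)\bigr)=0.
$$
The measure in parentheses is concentrated on $\{\chi\ne0\}$, again by
(\ref{rot}). Hence it is zero, that is,
$y\,\widehat{\chi\mu}=y'\,\widehat{\chi\mu}$. By (\ref{dense}) and
(\ref{rigid}), $P(\chi)=y^q=(y')^q$ is periodic.

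Finally, suppose $P(\chi_1)$ and $P(\chi_2)$ are periodic. Approximating
$\chi_2$ by powers of $z$, we see that $P(\chi_1\chi_2)$ lies in the finite
orbit of $P(\chi_1)$. By symmetry it lies in that of $P(\chi_2)$, so the two
orbits coincide. Consequently all limit points of $s^nc^q=P(z^n)$ as
$n\to+\infty$ belong to one finite orbit. If $q'$ is the order of the elements
of this orbit, then $c(n)^{qq'}\to1$.
\eop

Let $\theta\notin\Q(\lambda)$. We claim that for every $g\ne0$
\begin{equation}\label{ue}
\lim_{k\to\infty}\ \sup_\phi\ \frac1k\sum_{l=1}^k|\phi(u_{T^lg})|=0,
\end{equation}
where $\phi$ runs over all states on $A_\theta$. If not, there is $\delta>0$
such that for arbitrarily large $k$ we can find a state $\phi$ and unimodular
multiples $w_l$ of $u_{T^lg}$, $1\le l\le k$, with
$\sum_l\phi(w_l)\ge\delta k$. Put $w_l=0$ for other $l$. By (\ref{corr}) and
its proof, there are probability measures $\mu_k$ and $\nu_k$ such that
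$$
\hat\mu_k(j)=\frac1k\sum_l\phi(w_l^*w_{l+j}),\qquad
\hat\nu_k(j)=\frac1k\sum_l\phi(w_{l+j}w_l^*).
$$
The commutation relations give $\hat\nu_k=c\hat\mu_k$, where
$$
c(j)=\beta(g,T^jg)=\exp\bigl(2\pi i\theta\sigma(g,Tg)U_j\bigr).
$$
Note that $c\in Z$. For every $L\in\N$, Parseval's identity and the
Cauchy--Schwarz inequality yield
$$
\int\Bigl|\frac1L\sum_{j=1}^Lz^j\Bigr|^2d\mu_k
=\frac1k\sum_{l\in\Z}\Bigl\|\frac1L\sum_{j=1}^Lw_{l+j}\Bigr\|_\phi^2
\ge\frac1{k(k+L)}\Bigl\|\sum_lw_l\Bigr\|_\phi^2\ge\frac{k\delta^2}{k+L}.
$$
Let $(\mu,\nu)$ be a weak$^*$ limit point of $(\mu_k,\nu_k)$. Then
$\hat\nu=c\hat\mu$, and letting first $k\to\infty$ and then $L\to\infty$ we get
$\mu(\{1\})\ge\delta^2$. By Lemma 3 there is $m\in\N$ such that
$\theta'=m\theta\sigma(g,Tg)$ satisfies $\theta'U_n\to0$ modulo $\Z$. Since
$T^n=U_nT-U_{n-1}$, (\ref{pisot}) shows that $\theta'\in\Lambda_T$. But
$\sigma(g,Tg)\ne0$, because $T$ has no rational eigenvectors. So
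$\theta\in\Q(\lambda)$, and this contradiction proves (\ref{ue}).

Uniqueness of the invariant state is immediate from (\ref{ue}). Let $\gamma$ be
a channel whose values are polynomials. By concavity of $S$ we have
$I(\alpha^l\gamma,b^{(l)})\le I(\alpha^l\gamma,b)$ for any partition $b$ in
(\ref{def}). So by (\ref{contS})
$$
\frac1kH_\tau(\alpha\gamma,\ldots,\alpha^k\gamma)\le
\eps+C_\eps\sum_s\sup_\phi\frac1k\sum_{l=1}^k
\bigl|(\phi-\tau)(\alpha^l\gamma(a_s))\bigr|.
$$
By (\ref{ue}) the right side tends to $\eps$. Hence $h_\tau(\alpha)=0$, and
Theorem 3 is proved.

\bigskip

\section{Asymptotically abelian case}
We return to a general group $G$ and an aperiodic $T$. The system
$(C^*(G,\omega),\alpha_T)$ is asymptotically abelian in norm exactly when
$\beta(g,T^nh)\to1$ for all $g,h$.

If $\dim_\Q G\otimes\Q<\infty$, in particular for non-commutative tori of any
dimension, this is equivalent to the K-property. Indeed, every $h$ then
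satisfies a non-trivial relation $\sum_jm_jT^jh=0$ with integer coefficients.
If $\beta(g,T^nh)=e^{ir_n}$ with $r_n\to0$, then $\sum_jm_jr_{n+j}=0$ for large
$n$. A linear recurrent sequence tending to zero does so exponentially.
Exchanging $g$ and $h$ takes care of negative $n$, so (\ref{square}) holds.

In infinite rank the two properties differ. Let $G$ be the free abelian group
on generators $x_j,y_j$, $j\in\Z$, and let $T$ be the shift. Given a real
sequence $r$, put $\omega(x_j,y_l)=e^{ir(l-j)}$, and $\omega=1$ on all other
pairs of generators. Then $\beta(x_0,T^ny_0)=e^{ir(n)}$. In general
$\omega(g,T^nh)$ and $\beta(g,T^nh)$ have the form $e^{ir'(n)}$, where $r'$ is
a finite integral combination of translates of $r$ and of its reflection.

First take $r(m!)=m^{-1/2}$ for $m\in\N$, and $r=0$ elsewhere. Then
$\sum_n|1-\omega(g,T^nh)|^p<\infty$ for all $p>2$ and all $g,h$. For every $n$,
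the sequence $d^n_{x_0,y_0}$ has Hadamard lacunary support and is not square
summable. A Fourier--Stieltjes series with such gaps has square summable
coefficients \cite[Chapter V]{Z}, so $d^n_{x_0,y_0}\notin B(\Z)$. Thus this
asymptotically abelian system is not a K-system, and the exponent $2$ in
(\ref{square}) is the best possible.

Now take $r$ even, and convex and decreasing to zero on the non-negative
integers. Such a sequence belongs to the closed subalgebra $A(\Z)\subset B(\Z)$
of Fourier transforms of integrable functions \cite[Chapter V]{Z}. Hence so do
all the sequences $n\mapsto\beta(g,T^nh)-1$. The operators
$F\mapsto\iota\cdot F(n\,\cdot)$ on $B(\Z)$ have norm at most $2$, and they
annihilate any finitely supported sequence for large $n$. So they tend to zero
strongly on $A(\Z)$, and (\ref{crit}) holds. This gives K-systems in which the
commutators decay as slowly as we please.

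\end{document}
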